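\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb,booktabs}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\HYA}{\ensuremath{\gamma\text{-HYA}}}
\newcommand{\FPA}{\ensuremath{\gamma\text{-FPA}}}
\newcommand{\SUA}{\ensuremath{\gamma\text{-SUA}}}
\newcommand{\poa}{\ensuremath{\text{CCE-POA}}}
\newcommand{\mypar}[1]{\smallskip\emph{#1}~}

\title{Corruption in Auctions Revisited:\\ Sharper Welfare Bounds for Hybrid Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Sharper Welfare Bounds for Hybrid Auctions}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
An auctioneer who lets the winners lower their bids in return for a fraction $\gamma$ of the savings effectively runs a \emph{$\gamma$-hybrid auction}. Van Beek, Brokkelkamp and Sch\"afer bounded its coarse correlated price of anarchy by $1/(\gamma(1-e^{-1/\gamma}))$ and stated that this is tight already for one item. We show that it is not tight for any $\gamma\in(0,1)$. For one item, the exact value is $1/(1-\gamma^{1/(1-\gamma)})$, which never exceeds $e/(e-1)$. For multiple units, we improve the bound to the root of $\rho=1+\rho^\gamma/(e\gamma)$. This is exact for the class of corruption schemes that collect at least a $\gamma$-fraction of the savings, and asymptotically exact for the hybrid auction itself as $\gamma\to0$. If bidders cannot overbid, we improve the multi-unit bound for every $\gamma<1$. In particular, the coarse correlated price of anarchy of the uniform price auction with standard bids is $2.1885\ldots$, down from $3.146$. For one item and no overbidding, all coarse correlated equilibria are efficient if and only if $\gamma\le1/2$, and we also determine the exact value for $\gamma\ge2/3$.
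\end{abstract}

\section{Introduction}

\mypar{Motivation and Background.}
A seller who delegates a sealed-bid auction has to trust the person who opens the envelopes. This person knows by how much each winner could have lowered their bid, and can sell that knowledge. Van Beek, Brokkelkamp and Sch\"afer \cite{BBS} asked how much social welfare is lost when bidders anticipate such deals. Their main theorem suggests that cheap bribes are very harmful: the loss grows without bound as the auctioneer's cut tends to zero, even for a single item. We revisit this question and arrive at a different answer.

\mypar{Capturing Corruption with Hybrid Auctions.}
Suppose that each winner of a first-price auction may drop their bids to the highest losing bid and hands over a fraction $\gamma$ of the savings. The winner then pays $\gamma$ times the first price plus $1-\gamma$ times the second price. This is the \emph{$\gamma$-hybrid auction} (\HYA). The analysis in \cite{BBS} treats it as a \emph{$\gamma$-approximate first-price auction} (\FPA), meaning that the total payment is at least $\gamma$ times the sum of the winning bids. It bounds the coarse correlated price of anarchy (\poa) of every \FPA\ by
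\begin{equation}\label{eq:old}
B_\gamma=\frac1{\gamma(1-e^{-1/\gamma})}
\quad\text{and}\quad
B'_\gamma=\min_{0<y<1}\frac{\max\{\ln\frac1y,\;1+(1-\gamma)\ln\frac1y\}}{1-y},
\end{equation}
with and without overbidding, respectively. (We substituted $y=e^{-1/\alpha}$ for the parameter $\alpha$ of \cite{BBS}.)

This relaxation forgets that the seller still receives the highest losing bid for each item. We therefore consider \emph{$\gamma$-surplus auctions} (\SUA), which collect this amount plus at least a $\gamma$-fraction of the savings. They include \HYA, as well as bidder-dependent fractions and bidders who refuse the deal.

\mypar{Our Contributions.}
Table~\ref{tab} compares our bounds with the earlier ones. If bidders can overbid, we obtain the following.
\begin{enumerate}
\item The worst \poa\ of a multi-unit \SUA\ is exactly the root $\rho_\gamma>1$ of $\rho=1+\rho^\gamma/(e\gamma)$, and $\rho_\gamma<B_\gamma$ for all $\gamma\in(0,1)$ (Theorem~\ref{thm:multi}). For \HYA\ itself, the value lies between $1/(e\gamma)$ and $\rho_\gamma$. It is thus asymptotic to $B_\gamma/e$ as $\gamma\to0$ (Theorem~\ref{thm:scales}).
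\item The \poa\ of single-item \HYA\ is exactly $1/(1-\gamma^{1/(1-\gamma)})$ for all $\gamma\in(0,1)$ (Theorem~\ref{thm:single}).
\end{enumerate}
Both results contradict the statement in \cite[Section~4]{BBS} that $B_\gamma$ is tight for single-item \HYA. Remark~\ref{rem} locates the error; the upper bounds \eqref{eq:old} are not affected by it. If bidders cannot overbid, we obtain the following.
\begin{enumerate}\setcounter{enumi}{2}
\item For multi-unit \HYA\ we prove a bound $\tau_\gamma$ that is smaller than $B'_\gamma$ for all $\gamma\in[0,1)$. It is tight at $\gamma=0$ and at $\gamma=1$ (Theorem~\ref{thm:nob}).
\item Both bounds in \eqref{eq:old} are tight for the class of all \FPA\ (Proposition~\ref{prop}). Any improvement must therefore use more than the \FPA\ property.
\item For single-item \HYA\ with any number of bidders, the \poa\ is $1$ if and only if $\gamma\le1/2$ (Theorem~\ref{thm:half}). For larger $\gamma$ we give an upper bound that is tight for $\gamma\ge2/3$ (Theorem~\ref{thm:exact}).
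\end{enumerate}

\begin{table}[t]\centering
\caption{Upper bounds on the \poa\ of \HYA, rounded. The old bounds are from \cite{BBS}, except for the value $1.23$ from \cite{FLN}.}\label{tab}
\setlength{\tabcolsep}{5pt}
\begin{tabular}{llccccc}\toprule
& \hfill$\gamma=$ & $0$&$1/4$&$1/2$&$3/4$&$1$\\\midrule
Overbidding & old &$\infty$&4.07&2.31&1.81&1.58\\
& new, multi-unit &$\infty$&2.92&2.05&1.74&1.58\\
& new, single-item &$\infty$&1.19&1.33&1.46&1.58\\\midrule
No overbidding, & old &3.15&2.71&2.25&1.81&1.58\\
multi-unit & new, $\min\{\tau_\gamma,\rho_\gamma\}$ &2.19&2.10&1.96&1.74&1.58\\\midrule
No overbidding, & old &1&1.33&2&1.81&1.23\\
single-item & old, two bidders &1&1.33&1.30&1.26&1.23\\
& new &1&1&1&1.11&1.23\\\bottomrule
\end{tabular}
\end{table}

\mypar{Implications.}
For a single item, cheap bribes are almost harmless to welfare: the \poa\ tends to $1$ as $\gamma\to0$, although it is unbounded at $\gamma=0$. A \poa\ of order $1/\gamma$ does occur, but only with many units.

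\mypar{Technical Merits.}
A smoothness proof usually compares a deviation with the optimal allocation. We also compare it with the \emph{equilibrium} allocation, which limits how much bidders can afford to overbid. Without overbidding, we mix two deviations in a proportion given by the bidder's share of the optimum.

\mypar{Related Work.}
This form of bid rigging was studied by Menezes and Monteiro \cite{MM}; see also \cite{LW}. Our first-price deviation is a version of those of Syrgkanis and Tardos \cite{ST} and de Keijzer et al.\ \cite{KMST}. The former also gave a first bound for the hybrid auction, and the latter proved $B'_0\approx3.146$ for the uniform price auction ($\gamma=0$).

Birmpas et al.\ \cite{BMTT} showed that the price of anarchy of \emph{pure} equilibria of the uniform price auction is $2.1885\ldots$. Recently, Kroll, Sch\"afer and Tsikiridis \cite{KST} obtained the same constant for coarse correlated equilibria, even with budgets, under \emph{uniform bidding}, where each bidder submits one price and one quantity. Like us, they work with a few expected quantities per bidder. Their theorem does not cover general marginal bids, for which $3.146$ is the best earlier bound we know of.

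For the single-item first-price auction ($\gamma=1$), the \poa\ is $e/(e-1)$ \cite{ST,Syr}. Feldman, Lucier and Nisan \cite{FLN} showed that it drops to $1.229\ldots$ without overbidding. Several of our lower bounds use the idea from \cite{Syr,FLN} of a common random bid that makes a deviator indifferent, and Theorem~\ref{thm:exact} extends the extremal example of \cite{FLN}.

\section{Preliminaries}

\mypar{Standard Auction Formats.}
There are $k$ identical items and $n\ge2$ bidders. Bidder $i$ has a valuation $v_i$ with $v_i(0)=0$ and non-negative, non-increasing marginals $m_i(j)=v_i(j)-v_i(j-1)$. They submit marginal bids $b_i(1)\ge\dots\ge b_i(k)\ge0$. The $k$ highest bids win, and ties are broken by an arbitrary fixed rule. Let $x_i$ be the number of items won by $i$, and let $\bar p$ be the highest losing bid. The \emph{surplus} of $i$ is
\[
e_i=\sum_{j\le x_i}(b_i(j)-\bar p)\ge0 .
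\]
Payments always satisfy $0\le p_i\le\sum_{j\le x_i}b_i(j)$, and the utility is $u_i=v_i(x_i)-p_i$.

\emph{No overbidding} means $\sum_{j\le q}b_i(j)\le v_i(q)$ for all $q$. The deviations in our upper bounds all satisfy this condition, and the equilibria we construct withstand all deviations.

\mypar{Equilibrium Notions and the Price of Anarchy.}
A distribution over bid profiles is a \emph{coarse correlated equilibrium} (CCE) if no bidder gains in expectation by switching to a fixed bid vector. Given a CCE, we write
\[
W_i=\E[v_i(x_i)],\quad U_i=\E[u_i],\quad P_i=\E[x_i\bar p],\quad X_i=\E[e_i],
\]
and $W,U,P,X$ for their sums over $i$. Bidding zero shows that $U_i\ge0$. Fix an optimal allocation $(o_i)$ with $\sum_io_i=k$, its welfare $O$, and the shares $s_i=o_i/k$. The \poa\ is the supremum of $O/W$ over all instances and all CCE.

\section{Capturing Corruption with \SUA}

In \HYA, bidder $i$ pays $p_i=x_i\bar p+\gamma e_i$. A mechanism is a \SUA\ if $\sum_ip_i\ge k\bar p+\gamma\sum_ie_i$ for every bid profile. This holds, for example, if $p_i=x_i\bar p+\gamma_ie_i$ with $\gamma_i\in[\gamma,1]$. Every \SUA\ is a \FPA, and each of its CCE satisfies
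\begin{equation}\label{eq:acc}
W\ge U+P+\gamma X .
\end{equation}

\subsection{Deviations}

Let $t_{i1}\le\dots\le t_{ik}$ be the $k$ highest bids of the bidders other than $i$. If the $j$-th bid of $i$ exceeds $t_{ij}$, then $i$ wins at least $j$ items. The others hold $k-x_i$ winning bids, so
\begin{equation}\label{eq:thr}
t_{ij}\le\bar p\ \text{ for } j\le x_i,\qquad \sum_{j\le k}t_{ij}\le k\bar p+\sum_{i'\ne i}e_{i'} .
\end{equation}

\begin{lemma}[cf.\ \cite{ST,KMST}]\label{lem:fp}
For every mechanism, every CCE and all $y\in(0,1]$,
\[
U_i\ln\tfrac1y\ \ge\ \E\sum_{j\le k}\big((1-y)m_i(j)-t_{ij}\big)^+ .
\]
\end{lemma}
\begin{proof}
Bidding $(1-z)m_i(j)$ for every $j$ earns at least the sum of $z\,m_i(j)$ over all $j$ with $(1-z)m_i(j)>t_{ij}$. Integrate the CCE condition against $dz/z$ over $[y,1]$. \qed
\end{proof}

For $y\in(0,1)$ define
\[
c(y)=\int_y^1y^{1-\gamma}z^{\gamma-2}\,dz,\qquad\text{so that}\qquad(1-\gamma)c(y)=1-y^{1-\gamma}.
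\]
We have $c(y)\le\ln\frac1y$, with strict inequality if $\gamma<1$.

\begin{lemma}\label{lem:hy}
For every CCE of \HYA, all $1\le q\le k$ and all $y\in(0,1)$,
\[
c(y)\,U_i\ \ge\ \E\big((1-y)v_i(q)-q\,t_{iq}\big)^+ .
\]
\end{lemma}
\begin{proof}
We may assume $v_i(q)>0$. Let $i$ bid $(1-z)v_i(q)/q$ on $q$ items and zero on the rest. By concavity of $v_i$, this is no overbid and the utility is never negative. Put $x=1-qt_{iq}/v_i(q)$. If $z<x$, then $i$ wins at least $q$ items, the highest losing bid is at most $t_{iq}$, and the utility is at least $v_i(q)(\gamma z+(1-\gamma)x)$. Now integrate against $y^{1-\gamma}z^{\gamma-2}dz$ over $[y,1]$. For $x>y$,
\[
\int_y^x(\gamma z+(1-\gamma)x)\,y^{1-\gamma}z^{\gamma-2}\,dz=y^{1-\gamma}\big[z^\gamma-xz^{\gamma-1}\big]_y^x=x-y,
\]
which gives the claim. \qed
\end{proof}

Our lower bounds use two distributions. For $a\in(0,1)$, let $T_a=(1-a/\xi)^+$ with $\xi$ uniform on $[0,1]$. Then
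\begin{equation}\label{eq:T}
(1-b)^+\,\P[T_a\le b]\le a\ \text{ for all }b\ge0,\qquad \E T_a=1-a-a\ln\tfrac1a .
\end{equation}
For $\gamma\in(0,1)$, let $S\ge1$ satisfy $\P[S\ge s]=s^{-\gamma}$.

\begin{lemma}\label{lem:par}
Consider single-item \HYA\ with $\gamma\in(0,1)$. Suppose that a bidder of value $1+\delta\ge1$ faces a highest opposing bid of at least $1-Z$, where $Z\in[0,1]$ is random. Then no fixed bid earns more than the supremum over $x\in[0,1]$ of
\[
\Phi(x)=(\delta+x)\P[Z\ge x]+(1-\gamma)\int_x^1\P[Z\ge s]\,ds .
\]
If $\delta=0$ and $Z=\min\{yS,1\}$ with $y\in(0,1)$, then this supremum is $y^\gamma$, and $\gamma y+(1-\gamma)\E Z=y^\gamma$.
\end{lemma}
\begin{proof}
The bid $1-x$ earns at most $\E[\delta+\gamma x+(1-\gamma)Z;\,Z\ge x]=\Phi(x)$. Bids above $1$ earn at most $\Phi(0)$. In the special case, $\P[Z\ge x]=(y/x)^\gamma$ on $[y,1]$, and so $\Phi=y^\gamma$ there. On $[0,y]$ we have $\Phi(x)=\gamma x+(1-\gamma)\E Z$, which is increasing. \qed
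\end{proof}

\section{Overbidding}

Let $\gamma\in(0,1]$. Since $(\rho-1)/\rho^\gamma$ is increasing, there is a unique $\rho_\gamma>1$ with $\rho_\gamma=1+\rho_\gamma^\gamma/(e\gamma)$.

\begin{theorem}\label{thm:multi}
Every multi-unit \SUA\ has $\poa\le\rho_\gamma$, and equality holds for some \SUA. Moreover, $\rho_\gamma<B_\gamma$ for all $\gamma\in(0,1)$.
\end{theorem}
\begin{proof}
\emph{Upper bound:} We apply Lemma~\ref{lem:fp} twice, keeping first the terms $j\le x_i$ and then the terms $j\le o_i$. Note that $\sum_{j\le o_i}t_{ij}\le s_i\sum_{j\le k}t_{ij}$. Using \eqref{eq:thr} and summing over $i$, we get for all $y\in(0,1]$
\begin{equation}\label{eq:two}
U\ln\tfrac1y\ge(1-y)W-P,\qquad U\ln\tfrac1y\ge(1-y)O-P-X .
\end{equation}
If $U=0$, letting $y\to0$ gives $P\ge W$, hence $X=0$ by \eqref{eq:acc}, and $O\le W$. So let $U>0$. The first inequality with $y=U/W$, together with \eqref{eq:acc}, gives
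\[
\gamma X\le W-U-P\le U\ln(W/U).
\]
The second inequality with $y=U/O$, together with \eqref{eq:acc}, gives $O\le W+(1-\gamma)X+U\ln(O/U)$. Hence
\[
O-W\le\frac U\gamma\ln\frac{O^\gamma W^{1-\gamma}}U\le\frac{O^\gamma W^{1-\gamma}}{e\gamma},
\]
because $U\ln(A/U)\le A/e$ for all $A>0$. Dividing by $W$ shows $O/W\le\rho_\gamma$.

\mypar{Comparison:} Put $\beta=e^{-1/\gamma}B_\gamma=(1/\gamma)/(e^{1/\gamma}-1)<1$. Then
\[
\gamma(B_\gamma-1)=1-\gamma+\gamma\beta\ \ge\ \beta^\gamma=B_\gamma^\gamma/e
\]
by the weighted AM--GM inequality, which is strict for $\gamma<1$. So $\rho_\gamma\le B_\gamma$, strictly for $\gamma<1$. We also obtain $\rho_\gamma^\gamma/e=\gamma(\rho_\gamma-1)\le1-\gamma+\gamma\beta<1$.

\mypar{Tight lower bound:} Let the auctioneer offer the deal only to a bidder who wins all $k$ items with $k$ equal bids, and charge first prices otherwise. This is a \SUA. Fix $\omega\in(1/\rho_\gamma,1)$ and put $a=\omega^{1-\gamma}/e$. Then $a<\omega$ because $\rho_\gamma^\gamma<e$, and $a>\gamma(1-\omega)$ because $1/\omega<\rho_\gamma$.

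Let $k\ge2/\gamma$ and take $k+1$ bidders with $v_i(x)=\min\{x,1\}$. Draw $t=T_a=(1-a/\xi)^+$ and, independently, a uniformly random \emph{special} bidder.
\begin{itemize}
\item If $\xi\le\omega$, the special bidder bids $t$ for one item, and every other bidder bids $t+1/k$ for one item.
\item If $\xi>\omega$, the special bidder bids $t>0$ for each of the $k$ items, and all others bid zero.
\end{itemize}
As $k\to\infty$, the utility of each bidder tends to
\begin{align*}
\E[1-t;\xi\le\omega]-\gamma\E[t;\xi>\omega]
&=a+a\ln\tfrac\omega a-\gamma\big(1-\omega-a\ln\tfrac1\omega\big)\\
&=2a-\gamma(1-\omega)>a .
\end{align*}
A deviator with first bid $b$ pays at least $b$ whenever they win, since $\gamma k\ge1$. Unless they are special, winning requires $b\ge t$. By \eqref{eq:T} they earn at most $a+1/(k+1)$. So this is a CCE for large $k$, and $W/O\to\omega$. Finally, let $\omega\to1/\rho_\gamma$. \qed
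\end{proof}

For small $\gamma$, the bound is also of the right size for \HYA\ itself. The idea is to spread the quantities won over many scales, so that no fixed bid vector can exploit the second-price part of the payment.

\begin{theorem}\label{thm:scales}
Multi-unit \HYA\ satisfies $1/(e\gamma)\le\poa\le\rho_\gamma$. In particular, $\gamma\cdot\poa\to1/e$ as $\gamma\to0$.
\end{theorem}
\begin{proof}
The upper bound is Theorem~\ref{thm:multi}. The limit follows from $\gamma\rho_\gamma=\gamma+\rho_\gamma^\gamma/e$ and $1\le\rho_\gamma^\gamma\le B_\gamma^\gamma\to1$.

For the lower bound we may assume $V:=1/(e\gamma)>1$. Let $k=2^{M+1}$. One bidder has value $V$ per item and always bids zero. There are $k$ \emph{small} bidders with value $1$ per item. Draw independently $t=T_{1/e}$ and a uniform $x\in\{2,4,\dots,2^M\}$, and select $k/x$ small bidders uniformly at random. Each selected bidder bids $V$ on $x$ items. The other small bidders bid $t$ on all items. Then $\bar p=t$ and $O/W=V$. Each small bidder wins one item in expectation and has utility
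\[
1-\gamma V-(1-\gamma)\E t=\tfrac1e+\gamma\big(1-\tfrac2e\big).
\]

Every item costs at least $\bar p$. A deviator who displaces a bid $V$ causes $\bar p\ge V$ and earns at most zero. So only a small bidder can profit, and only when they are selected and win at most $x$ items. If their bid vector is $b$ and they win something, then $\bar p\ge\max\{t,b(x+1)\}$.

The event $t\le b(x+1)$ contributes at most $x/e$ in expectation over $t$, by \eqref{eq:T}. If $t>b(x+1)$, the utility is at most $d(t):=|\{j:b(j)\ge t\}|$, and $d(t)\le x$. A given bidder is selected with quantity $x$ with probability $1/(Mx)$, independently of $t$. So the deviation earns at most
\[
\frac1e+\E\sum_{x\ge d(t)}\frac{d(t)}{Mx}\le\frac1e+\frac2M,
\]
where the sum runs over powers of two. For large $M$ we thus have a CCE. \qed
\end{proof}

With a single item, bidders cannot overbid on average, and the picture changes.

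\begin{theorem}\label{thm:single}
For $\gamma\in(0,1)$, single-item \HYA\ has
\[
\poa=\frac1{1-\gamma^{1/(1-\gamma)}} .
\]
\end{theorem}
\begin{proof}
Put $y=\gamma^{1/(1-\gamma)}$, so that $c(y)=1$. Write $t_i=t_{i1}$, and let bidder $1$ have the highest value.

\mypar{Upper bound:} Bidding $v_i$ earns $(1-\gamma)\E(v_i-t_i)^+$. Hence
\[
(1-\gamma)\E(v_i-t_i)^+\le U_i\le\gamma\,\E[v_i-b_i;\,i\text{ wins}]+(1-\gamma)\E(v_i-t_i)^+ ,
\]
and therefore $W_i\ge\E[b_i;\,i\text{ wins}]$. If bidder $1$ wins, they pay at least $t_1$. Otherwise the winning bid equals $t_1$. So $W\ge U_1+\E t_1$, which is at least $(1-y)v_1$ by Lemma~\ref{lem:hy}.

\mypar{Tight lower bound:} Take two bidders with $v_1=1$ and $v_2=0$, labelled so that bidder $2$ wins if both bid zero. Let $Z=\min\{yS,1\}$. Since $y^\gamma=y/\gamma$, Lemma~\ref{lem:par} gives $\E Z=y^\gamma+y$. Bidder $2$ bids $1-Z$. The event $Z=1$ has probability $y^\gamma>y$. On a part of it of probability $y-\varepsilon$, bidder $1$ bids zero and loses. Otherwise bidder $1$ bids $1-Z+\varepsilon$.

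Bidder $2$ pays nothing and cannot gain. Bidder $1$ earns at least $\E Z-(y-\varepsilon)-\varepsilon=y^\gamma$, so by Lemma~\ref{lem:par} this is a CCE. Its welfare is $1-y+\varepsilon$. \qed
\end{proof}

\begin{remark}\label{rem}
In the example of \cite[Section~4]{BBS}, bidder $1$ has value $v$ and utility $ve^{-1/\gamma}$, while the opponent bids zero with probability $1-\gamma+\gamma e^{-1/\gamma}$. This atom is omitted when the utility of a deviation is computed. A tiny positive bid earns almost $v(1-\gamma+\gamma e^{-1/\gamma})$, which exceeds $ve^{-1/\gamma}$ for every $\gamma<1$. So that distribution is not a CCE.
\end{remark}

\section{No Overbidding}

\subsection{Multi-Unit Auction}

\begin{theorem}\label{thm:nob}
Without overbidding, multi-unit \HYA\ satisfies, for all $\gamma\in[0,1]$,
\[
\poa\le\tau_\gamma:=\min_{0<y<1}\frac{\max\{\ln\frac1y,\;2-y^{1-\gamma}\}}{1-y}.
\]
We have $\tau_\gamma<B'_\gamma$ for $\gamma<1$. The bound is tight at $\tau_0=2.1885\ldots$ and at $\tau_1=e/(e-1)$.
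\end{theorem}
\begin{proof}
Fix $y$, and put $\ell=\ln\frac1y$ and $\lambda=\max\{\ell,\,1+(1-\gamma)c(y)\}$. Let $c_i=s_i\ell+(1-s_i)c(y)\le\lambda$. For $o_i\ge1$, add $s_i$ times Lemma~\ref{lem:fp} (keeping the terms $j\le o_i$) and $1-s_i$ times Lemma~\ref{lem:hy} (with $q=o_i$). Since $(1-s_i)o_i=s_i(k-o_i)$, we obtain
\begin{align*}
c_iU_i&\ge(1-y)v_i(o_i)-s_i\,\E\Big[\sum_{j\le o_i}t_{ij}+(k-o_i)t_{io_i}\Big]\\
&\ge(1-y)v_i(o_i)-s_i(P+X-X_i).
\end{align*}
The second step uses that $t_{ij}$ is non-decreasing in $j$, and \eqref{eq:thr}. For $o_i=0$ the resulting inequality is trivial. Summing over $i$ gives
\begin{equation}\label{eq:sum}
(1-y)O\le\sum_i\big(c_iU_i+P_i+(1-s_i)X_i\big).
\end{equation}
In \HYA\ we have $W_i=U_i+P_i+\gamma X_i$. No overbidding gives $P_i+X_i\le W_i$, that is, $U_i\ge(1-\gamma)X_i$. Hence $\lambda W_i$ exceeds the $i$-th term of \eqref{eq:sum} by
\begin{align*}
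&(\lambda-c_i)U_i+(\lambda-1)P_i+(\gamma\lambda-1+s_i)X_i\\
&\quad\ge\big[s_i\big(\lambda-(1-\gamma)\ell\big)+(1-s_i)\big(\lambda-1-(1-\gamma)c(y)\big)\big]X_i\ \ge\ 0 .
\end{align*}
So $(1-y)O\le\lambda W$, which is the claimed bound.

Let $\gamma<1$ and let $y$ attain the minimum in \eqref{eq:old}. We have $2-y^{1-\gamma}<1+(1-\gamma)\ell$. So either our expression is strictly smaller at $y$, or both maxima equal $\ell>2-y^{1-\gamma}$. In the latter case, increasing $y$ slightly decreases our expression. Thus $\tau_\gamma<B'_\gamma$.

For $\gamma=0$, the minimum is attained where $\ln\frac1y=2-y$. Hence
\[
\tau_0=\frac{2+\mathcal W_0(-e^{-2})}{1+\mathcal W_0(-e^{-2})},
\]
where $\mathcal W_0$ is the principal branch of the Lambert function. By \cite{BMTT}, this is the price of anarchy of pure Nash equilibria of the uniform price auction with submodular bidders who do not overbid. For $\gamma=1$, the only \FPA\ is the first-price auction, so tightness follows from the next proposition. \qed
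\end{proof}

\begin{proposition}\label{prop}
For every $\gamma\in[0,1]$ there is a multi-unit \FPA\ whose \poa\ is $B'_\gamma$ without overbidding and, if $\gamma>0$, is $B_\gamma$ with overbidding.
\end{proposition}
\begin{proof}
By \eqref{eq:old}, only lower bounds are needed. Charge $\gamma$ times the first price if there are at least two winners and all winning bids are equal. Charge the first price otherwise.

Fix $a\in(0,1)$, and let $t=T_a$ and $\mu=\E t$. Fix $\omega\in(a+\gamma\mu,1)$. With overbidding, put $\eta=\omega$ and $\varphi=\omega$. Without overbidding, assume also $\omega>\mu$, and put $\eta=(\omega-\mu)/(1-\mu)$ and $\varphi=t+\eta(1-t)$. In both cases $\eta\le\varphi\le1$ and $\E\varphi=\omega$.

Take $k=DN$ items and $N+L$ bidders with $v_i(x)=\min\{x,D\}$, where $L=\lceil2/\eta\rceil$. Order the bidders uniformly at random. The first $\lceil\varphi N\rceil$ of them split the items as evenly as possible and bid $t+\varepsilon$ on each item of their share. The next $L$ bid $t$ on $D$ items. All other bids are zero.

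Each share lies between $D$ and $D/\varphi+1\le LD$. So every bidder faces $k$ opposing bids of at least $t$. In the second case $t/\varphi\le1-\eta a$, so nobody overbids if $D$ is large and $\varepsilon$ is small.

Consider a deviation $b$. If $b(1)>\varepsilon$, then almost surely $b(1)$ differs from all opposing bids, so the deviator pays first prices and earns at most $Da$ by \eqref{eq:T}. If $b(1)\le\varepsilon$, they earn at most $D\,\P[t\le\varepsilon]\le Da/(1-\varepsilon)$. Each bidder's own utility tends to $D(\omega-\gamma\mu-\gamma\varepsilon)$ as $N\to\infty$. So we have a CCE for small $\varepsilon$ and large $N$, and $W/O\to\omega$.

With overbidding, take $a=e^{-1/\gamma}$. Then $a+\gamma\mu=1/B_\gamma$. Without overbidding, take the least $a\ge e^{-1/\gamma}$ with $a\ge(1-\gamma)\mu$, reading $e^{-1/0}$ as $0$. Then $\omega$ can approach $a+\gamma\mu\ge\mu$. If $a=e^{-1/\gamma}$, this gives the ratio $B_\gamma\ge B'_\gamma$. Otherwise $a=(1-\gamma)\mu$ and $\gamma\ln\frac1a<1$, and the ratio is $1/\mu=(1+(1-\gamma)\ln\frac1a)/(1-a)\ge B'_\gamma$. \qed
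\end{proof}

\subsection{Single-Item \HYA}

Order the values as $v_1\ge v_2\ge\dots$. If $v_2=0$, bidder $1$ can win almost for free and every CCE is efficient. So we normalise $v_2=1$ and $v_1=1+\delta$. Let $1-z$ be the highest bid and put $Z_i=1-t_{i1}$. Then $Z_i\ge z$, with equality if $i$ loses. Moreover, $Z_1\in[0,1]$.

\begin{theorem}\label{thm:half}
Let $\gamma\in[0,1)$. Without overbidding, single-item \HYA\ has $\poa=1$ if and only if $\gamma\le1/2$.
\end{theorem}
\begin{proof}
Let $q$ be the probability that bidder $1$ loses. Let $A_1,A_2,A_3$ be the expectations of $z^+$ over the events that bidder $1$, bidder $2$, or some other bidder wins. Bidder $1$ can secure $\delta+(1-\gamma)\E Z_1$ in the limit by bidding just above $1$ (or exactly $1$, if $\delta=0$). Bidder $2$ can secure $(1-\gamma)\E Z_2^+$ by bidding $1$. Comparing with their equilibrium utilities gives
\[
\delta q+(1-\gamma)(A_2+A_3)\le\gamma A_1,\qquad(1-\gamma)(A_1+A_3)\le\gamma A_2 .
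\]
For $\gamma\le1/2$, the sum of these inequalities yields $\delta q+A_3\le0$. A winner's value is at least $1-z$, so $v_1-W\le\delta q+A_3\le0$.

Now let $\gamma>1/2$ and $Z=\min\{yS,1\}$. By Lemma~\ref{lem:par}, $\E Z=(y^\gamma-\gamma y)/(1-\gamma)$, which exceeds $2y^\gamma$ for small $y$. Let two bidders bid $1-Z$, and let a fair coin choose one of them to add $\varepsilon<y$. Each earns at least $\E Z/2-\varepsilon$, while deviations earn at most $y^\gamma+\delta$. For small $\varepsilon,\delta>0$ this is an inefficient CCE. \qed
\end{proof}

For $\gamma\in(\frac12,1)$ put $\kappa=2\gamma-1$. For $w\ge1$ define
\begin{align*}
f(w)&=\E[S-1;\,S<w]=\frac{w^{1-\gamma}-1}{1-\gamma}-(w-1)w^{-\gamma},\\
g(w)&=\Big(w^{1-\gamma}+\frac{1-\gamma}\kappa\Big)^{-\gamma/(1-\gamma)} .
\end{align*}
The function $f$ increases from $0$ and $g$ decreases to $0$. From now on, $w$ is the unique point where they meet, and $K=f(w)=g(w)$.

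\begin{theorem}\label{thm:exact}
Without overbidding, single-item \HYA\ satisfies $\poa\le1/(1-\kappa K)$ for all $\gamma\in(\frac12,1)$. For $\gamma\in[\frac23,1)$ this is tight, already for two bidders.
\end{theorem}
\begin{proof}
Put $y=K^{1/\gamma}$ and $h=wy$. The equation $K=g(w)$ can be written as
\begin{equation}\label{eq:id}
(1-\gamma)y^{1-\gamma}+\kappa h^{1-\gamma}=\kappa,\qquad\text{or}\qquad(1-\gamma)y+\kappa w^{-\gamma}h=\kappa K .
\end{equation}
In particular, $y<h<1$. Let $C=(\gamma/\kappa)^{1/(1-\gamma)}$. Then $f(C)=(1-\gamma)/\kappa+C^{-\gamma}>C^{-\gamma}=g(1)$, so $w<C$.

\mypar{Upper bound:} By \eqref{eq:id}, $(1-\gamma)c(y)+\kappa c(h)=1$. Lemma~\ref{lem:hy} therefore gives
\begin{equation}\label{eq:u2}
U_2\ge\E\big[(1-\gamma)(Z_2-y)+\kappa(Z_2-h)^+\big].
\end{equation}
For bidder $1$, put $R=\min\{1+h/\delta,\,C\}$ (so $R=C$ if $\delta=0$) and $x_0=(\delta+h)/R-\delta\in[0,h)$. Let them bid $1-x$, where $x\in[x_0,h]$ has the distribution function
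\[
F(x)=\frac1{1-\gamma}\Big(\gamma-\kappa\Big(\frac{\delta+h}{\delta+x}\Big)^{1-\gamma}\Big).
\]
We have $F(h)=1$ and $F(x_0)\ge0$. An atom at $x_0$ occurs only if $x_0=0<\delta$. In that case we realise it as a limit of bids just above $1$.

As a function of $Z_1$, the expected utility of this deviation is zero below $x_0$ and equals $\delta F(x_0)$ at $x_0$. Above $x_0$ its slope is $(\delta+Z_1)F'(Z_1)+(1-\gamma)F(Z_1)$, which is $\gamma$ below $h$ and $1-\gamma$ above $h$. With $G=\delta F(x_0)-\gamma x_0$, we get
\begin{equation}\label{eq:u1}
U_1\ge\E\big[G+(1-\gamma)Z_1+\kappa\min\{Z_1,h\}\big].
\end{equation}
Since $Z_1,Z_2\ge z$, adding \eqref{eq:u2} and \eqref{eq:u1} gives
\[
U_1+U_2\ge G-(1-\gamma)y+\E Y,\qquad Y=(1-\gamma)(Z_1+Z_2)+\kappa z .
\]
If bidder $1$ or $2$ wins, their payment is exactly $1-Y$. Otherwise $Y=z$ and the winner's value is at least $1-Y$. Hence $W\ge1+G-(1-\gamma)y$, that is,
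\[
v_1-W\le(1-\gamma)y+\kappa\delta\,\frac{R^{1-\gamma}-1}{1-\gamma}+\gamma x_0 .
\]
The tangent at $w$ to this concave function of $R$ gives $(R^{1-\gamma}-1)/(1-\gamma)\le K+w^{-\gamma}(R-1)$. Using $\delta(R-1)=h-Rx_0$ and \eqref{eq:id}, we obtain
\[
v_1-W\le\kappa K(1+\delta)+x_0(\gamma-\kappa Rw^{-\gamma}).
\]
If $x_0>0$, then $R=C$ and $\kappa Rw^{-\gamma}=\gamma(C/w)^\gamma>\gamma$. So $v_1-W\le\kappa Kv_1$ in all cases.

\mypar{Tight lower bound:} Let $\gamma\ge2/3$. Put $r=1-1/w$ and $\delta=y/r=h/(w-1)$. Two bidders bid $1-z_1$ and $1-z_2$. Here $z_1$ is distributed as $\min\{yS,1\}$, and $z_2$ as $\min\{\delta(S-1),yS,1\}$. Thus $\P[z_2\ge x]=(\delta/(\delta+x))^\gamma$ on $[0,h]$, and the two laws agree on $[h,1]$.

On $(y,h)$, the density $\gamma\P[z_1\ge x]/x$ of $z_1$ is at least the density $\gamma\P[z_2\ge x]/(\delta+x)$ of $z_2$. So we can couple them as follows. On the event $\Gamma=\{z_2<y\}$ we have $z_1\in(y,h)$, and outside $\Gamma$ we have $z_1=z_2$. Bidder $2$ wins on $\Gamma$, which has probability $1-(1+r)^{-\gamma}$. It remains to assign the ties.

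By Lemma~\ref{lem:par}, deviations of bidder $2$ earn at most $K=\gamma y+(1-\gamma)\E z_1$. For bidder $1$, the function $\Phi$ of that lemma is constant on $[0,h]$ and decreasing on $[h,1]$. So their deviations earn at most $u^*=\delta+(1-\gamma)\E z_2$. Splitting at $S=w$ and $S=1/y$ and using \eqref{eq:id} gives $\E z_2=\delta K+\gamma y/\kappa+K$. If bidder $2$ wins with probability $q$, the two utilities therefore add up to
\begin{equation}\label{eq:tot}
\delta(1-q)+\gamma\E z_2+(1-\gamma)\E z_1=u^*+K+\delta(q^*-q),
\end{equation}
where $q^*=\kappa K(1+\delta)/\delta$.

Lemma~\ref{lem:num} below provides two assignments of the ties with $q=q^*$, one giving bidder $2$ more than $K$ and one less. For $q$ slightly below $q^*$, we can shrink and mix them so that bidder $2$ earns exactly $K+\delta(q^*-q)/2$. By \eqref{eq:tot}, both bidders then have slack $\delta(q^*-q)/2$. Let the designated winner of each tie add $\varepsilon<\min\{y,\delta(q^*-q)/2\}$ to their bid. The result is a CCE without overbidding. Its welfare $1+\delta-\delta q$ tends to $(1+\delta)(1-\kappa K)$ as $q\to q^*$. \qed
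\end{proof}

\begin{lemma}\label{lem:num}
Let $\gamma\in[\frac23,1)$. Among the events of probability $q^*$ that contain $\Gamma$, there is one over which the expectation of $\gamma z_2+(1-\gamma)z_1$ exceeds $K$, and one over which it is less than $K$.
\end{lemma}
\begin{proof}
Substituting $S=1/(1-x)$ in $f$, and using \eqref{eq:id}, we have
\[
K=\int_0^r\gamma x(1-x)^{\gamma-2}dx,\qquad q^*=\kappa K+r\big(1-\gamma+\kappa(1-r)^{\gamma-1}\big).
\]
We will use the value $I=\int_0^{3/5}x(1-x)^{-4/3}dx=0.3859\ldots$.

\mypar{Location of $w$:} We claim that $16/9<w<5/2$. Let $\theta=\gamma/(1-\gamma)\ge2$. For $x\le3/5$, the term $\gamma(1-x)^\gamma$ increases with $\gamma$. Hence $f(5/2)\ge\frac23I>\frac14$ and $f(16/9)\le\ln\frac{16}9-\frac7{16}<\frac9{64}$.

For $s>1$, the convexity of $u\mapsto u^\theta$, together with $\gamma\ge\sqrt\kappa$ and $e^u\ge eu$, gives
\[
1/g(s)\ge s^\gamma+(\gamma/\kappa)s^\kappa\ge s^{2/3}+\sqrt{2e\ln s}.
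\]
At $s=5/2$ this exceeds $4$. In the other direction, $1/g(s)\le s^\gamma(1-1/\theta)^{-\theta}\le4s$, so $g(16/9)\ge9/64$. This proves the claim.

Next, $\kappa\le e^{-2(1-\gamma)}$ and $w<e$ give
\[
h^{\gamma-1}=1+\frac{1-\gamma}{\kappa w^{1-\gamma}}\ge1+(1-\gamma)e^{1-\gamma}\ge e^{1-\gamma}.
\]
So $h\le1/e$ and $\delta<9/(7e)<0.48$.

\mypar{Small expectation:} View $K$ and $q^*$ as the above functions of $r$. The function $q^*-\kappa K-1+(1-r)^\gamma$ vanishes at $0$, and its derivative at $x$ is at most $\kappa(1-\gamma)x(1-x)^{\gamma-2}$. Hence
\[
q^*-\P[z_2<h]\le\kappa K+\kappa(1-\gamma)K/\gamma=\kappa K/\gamma\le\gamma K .
\]
On the other hand,
\[
\P[h\le z_2\le0.7]\ge\gamma K\int_{10/7}^es^{\gamma-1}ds\ge\gamma K\int_{10/7}^es^{-1/3}ds>\gamma K .
\]
So $q^*<1$. Consider the event that $z_2$ lies in its lowest $q^*$-quantile. It contains $\Gamma$, because $q^*>\P[\Gamma]$ as shown in the last step below. The whole event $\{z_2<h\}=\{z_1<h\}$ contributes
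\[
\gamma\delta K+\gamma y(w^{1-\gamma}-1)=\gamma K\big(\delta+h^{1-\gamma}(1-w^{\gamma-1})\big)\le\gamma K(\delta+1-\gamma).
\]
The remainder has probability at most $\gamma K$ and is a lowest part of $\{h\le z_2\le0.7\}$, where $z_1=z_2$ has density proportional to $x^{-\gamma-1}$. The conditional mean on this interval is at most the mean under the density proportional to $x^{-3/2}$, which is $\sqrt{0.7h}<0.51$. The total is less than $\gamma(2-\gamma)K\le K$.

\mypar{Large expectation:} The function $q^*-K-1+(1+r)^{-\gamma}$ vanishes at $r=0$. Its derivative at $x$ is at least
\[
\gamma\big(1-(1+x)^{-\gamma-1}\big)-(1-\gamma)x(1-x)^{\gamma-2}\ge(1-\gamma)\psi(x),
\]
where $\psi(x)=2(1-(1+x)^{-5/3})-x(1-x)^{-4/3}$. As $\psi$ is concave with $\psi(0)=0$, the ratio $r^{-2}\int_0^r\psi$ is non-increasing. Moreover, $\int_0^{3/5}\psi=0.3930\ldots-I>0$, and $r<3/5$. So $q^*>\P[\Gamma]+K$. We can therefore choose an event that contains both $\Gamma$ and $\{z_2=1\}$. The latter contributes $K$, and the former contributes a positive amount. \qed
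\end{proof}

\section{Conclusion and Future Work}

The \poa\ is now known exactly for single-item \HYA\ with overbidding, for the class \SUA\ with overbidding, for the class \FPA\ with and without overbidding, and for the uniform price auction. Two gaps remain. For multi-unit \HYA\ with a fixed $\gamma\in(0,1)$, we improve the bounds but do not determine the exact value. For single-item \HYA\ without overbidding and $\frac12<\gamma<\frac23$, we do not claim tightness; there $\kappa K<g(1)/3<1/12$, so the value lies between $1$ and $12/11$. Our results concern complete information, and it would be interesting to know whether $\tau_0$ also bounds the Bayesian price of anarchy.

\end{document}
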